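# Bounds on Massive Right-handed Neutrinos from the Forward-Backward Asymmetry in B Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\bar B\to D^*\mu\bar X$ for any number of right-handed (RH) neutrinos with arbitrary masses and vector, scalar and tensor couplings. We derive a sharp upper bound on the forward-backward asymmetry in terms of $F_L$, $\tilde F_L$ and $S_3$. It uses only the ordering of the transverse form factors. Without tensor operators, a positive $\Delta A_{\rm FB}\equiv A^\mu_{\rm FB}-A^e_{\rm FB}$ gives a lower bound on the heaviest neutrino mass. With them, a mass is not required in the heavy-quark limit, contrary to an earlier claim. We also construct observables that do require a mass, and that determine the masses of vector-coupled neutrinos without form factor values.

## I. Introduction

An analysis [1] of untagged Belle data [2] found $\Delta A_{\rm FB}=0.0349\pm0.0089$ in $\bar B\to D^*\ell\bar\nu$, about $4\sigma$ above the standard model (SM). The same analysis noted inconsistencies in the data, and later tagged measurements agree with the SM [3, 4]. Muon-electron differences remain clean probes of new physics, so it is useful to know exactly what a positive $\Delta A_{\rm FB}$ would imply.

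One possible source is a RH neutrino, described by the SM effective field theory extended with such neutrinos (SMNEFT) [5]. The angular distribution was obtained for a massless RH neutrino in Ref. [6] and for a massive one in Refs. [7, 8]. From single-operator curves and three benchmark points, Refs. [7, 8] concluded that a positive $\Delta A_{\rm FB}$ requires a nonzero mass. Later work fitted the Belle angular coefficients for masses below 62.5 MeV [9], simulated the signal [10] and treated the $\tau$ mode [11], all with form factors as input. Reference [12] proposed a null test based on the lepton polarization, which a massless RH neutrino also violates. Form-factor-free relations among the angular coefficients are known for massless neutrinos without tensor operators [13].

Here we treat all masses and couplings at once. We bound the asymmetry, turn the claim of Refs. [7, 8] into a quantitative mass bound when tensor operators are absent, and give a counterexample when they are present. We then construct a test for a neutrino mass that needs no lepton polarization.

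## II. Framework

We use the low-energy Lagrangian of Refs. [7, 8],

$$-\mathcal L_{\rm eff}=\frac{4G_FV_{cb}}{\sqrt2}\Big(\mathcal O^V_{LL}+\sum C^Y_{\alpha\beta}\,\mathcal O^Y_{\alpha\beta}\Big),\tag{1}$$

where $Y=S,V,T$, and $\alpha$ and $\beta$ are the chiralities of the $b$ quark and the neutrino. The SM neutrino $X_0$ couples through $\mathcal O^V_{LL}$, $\mathcal O^S_{LL}$, $\mathcal O^S_{RL}$ and $\mathcal O^T_{LL}$. Each RH neutrino $X_i$, of mass $m_i$, couples through $\mathcal O^V_{RR}$, $\mathcal O^S_{RR}$, $\mathcal O^S_{LR}$ and $\mathcal O^T_{RR}$. The electron channel is that of the SM with $m_e=0$. We neglect QED corrections and keep $m_\mu$ unless stated otherwise.

The angular distribution, summed over neutrino species, has the form

$$\begin{aligned}\frac{8\pi}{3}\frac{d^4\Gamma}{dq^2\,d\cos\theta_\ell\, d\cos\theta_D\, d\phi}={}&(\mathcal I_{1s}+\mathcal I_{2s}\cos2\theta_\ell)\sin^2\theta_D+(\mathcal I_{1c}+\mathcal I_{2c}\cos2\theta_\ell)\cos^2\theta_D\\&+\mathcal I_3\sin^2\theta_D\sin^2\theta_\ell\cos2\phi+\mathcal I_4\sin2\theta_D\sin2\theta_\ell\cos\phi+\dots\end{aligned}\tag{2}$$

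The omitted terms are linear in the lepton direction or odd in $\phi$. At fixed $q^2$ or in any bin, four observables describe the $\phi$-even one-dimensional distributions:

$$\begin{aligned}\Gamma^{-1}d\Gamma/d\cos\theta_\ell&=\tfrac12-A_{\rm FB}\cos\theta_\ell+\tfrac18(1-3\tilde F_L)(3\cos^2\theta_\ell-1),\\ \Gamma^{-1}d\Gamma/d\cos\theta_D&=\tfrac34(1-F_L)\sin^2\theta_D+\tfrac32F_L\cos^2\theta_D,\\ \Gamma^{-1}d\Gamma/d\phi&=\tfrac1{2\pi}\big(1+\tfrac43S_3\cos2\phi\big).\end{aligned}\tag{3}$$

Parity maps the RH operators onto the left-handed (LH) ones and reverses $\phi$. We may therefore treat every species as LH, with vector, pseudoscalar and tensor couplings $(g_i,s_i,c_i)$. Up to fixed phases these are $(1+C^V_{LL},\,C^S_{RL}-C^S_{LL},\,4C^T_{LL})$ for $X_0$ and $(C^V_{RR},\,C^S_{LR}-C^S_{RR},\,4C^T_{RR})$ for the others.

**Hadronic amplitudes.** Let $\hat{\mathbf z}$ point opposite to the $D^*$. Let $\mathbf d$ be the $D$ direction in the $D^*$ frame and $\mathbf k$ the muon direction in the lepton-pair frame, so that $k_z=-\cos\theta_\ell$. To a triplet $u=(u_\parallel,u_\perp,u_0)$ we associate the vector

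$$\mathbf u=u_0\,d_z\hat{\mathbf z}+\big(u_\parallel\,\mathbf d_\perp-iu_\perp\,\hat{\mathbf z}\times\mathbf d\big)/\sqrt2 .\tag{4}$$

By rotational symmetry, the $V-A$ current has matrix element $(h_td_z,\mathbf h)$, the tensor current $\mathbf t$, and the pseudoscalar density $h_Pd_z$. Time reversal makes all the coefficients real. We normalize them so that $d\Gamma_e/dq^2=h_\parallel^2+h_\perp^2+h_0^2$. Our general assumption on them is

$$h_\parallel\ge h_\perp\ge0,\qquad |t_\parallel|\ge|t_\perp| .\tag{5}$$

The first condition says that $S_3^e(q^2)\le0\le A^e_{\rm FB}(q^2)$, which can be checked in data. The second says that $(m_B^2-m_{D^*}^2)T_2\ge\lambda^{1/2}(m_B^2,m_{D^*}^2,q^2)\,T_1$ for the usual tensor form factors, with $\lambda$ the Källén function.

In the heavy-quark limit, the standard helicity amplitudes [14] become, up to a common factor,

$$h=(\sqrt{2\sigma},\sqrt{2\sigma}\,v,1),\qquad t=(\sqrt2,-\sqrt2\,y,\sqrt\sigma),\qquad h_P=\sqrt\sigma\,v .\tag{6}$$

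Here $v^2=(w-1)/(w+1)$ with $w$ the recoil, and $y=v/v_m$ with $v_m=(m_B-m_{D^*})/(m_B+m_{D^*})\simeq0.449$. Also $\sigma=q^2/q^2_{\max}=(1-y^2)/(1-v^2)$. Since $v,y\le1$, Eq. (5) holds in this limit. To violate it near $q^2=0$, the slope of $T_1/T_2$ would have to be three times its heavy-quark value.

Rates are integrated with the weight $(w+1)^2\sqrt{w^2-1}\,\xi^2dw$, where $\xi$ is the Isgur-Wise function. For numerical illustrations only, we take $\xi=[2/(1+w)]^3$. The weight is then $y^2(1-v^2)\,dy$, and

$$\textstyle\int\sigma=\frac2{15},\quad\int\sigma y=\frac1{12},\quad\int\sigma y^2=\frac2{35},\quad\int1=0.293,\quad\int y^2=0.171 .\tag{7}$$

**Leptonic amplitudes.** In the lepton-pair frame, let $p$ be the common momentum, $\ell_\pm=\sqrt{E_\mu\pm p}$ and $\nu_\pm=\sqrt{E_X\pm p}$. Let $\chi_\pm$ be the eigenspinors of $\boldsymbol\sigma\cdot\mathbf k$. The chiral spinor components are $u_L=\ell_{-\lambda}\chi_\lambda$, $u_R=\ell_\lambda\chi_\lambda$ and $v_L=\nu_{\lambda'}\chi_{\lambda'}$, with $\lambda,\lambda'=\pm$. The amplitude for one species is therefore

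$$\nu_{\lambda'}\,\chi_\lambda^\dagger\big[\ell_{-\lambda}\,g\,(h_td_z+\mathbf h\cdot\boldsymbol\sigma)+\ell_\lambda\,(s\,h_Pd_z+c\,\mathbf t\cdot\boldsymbol\sigma)\big]\chi_{\lambda'} .\tag{8}$$

Define $x_i=m_i^2/q^2$, $x_\mu=m_\mu^2/q^2$ and $\kappa_i=1-x_i-x_\mu$. The phase-space factor is $\beta_i=(\kappa_i^2-4x_ix_\mu)^{1/2}\le\kappa_i$ above threshold, and zero below it. With $N=(\beta/q^2)^{1/2}$, set

$$X^\pm=N\nu_\pm(\ell_\pm gh+\ell_\mp ct),\quad B^\pm=\pm N\nu_\pm(\ell_\mp gh+\ell_\pm ct),\quad B_t^\pm=N\nu_\pm(\ell_\mp gh_t+\ell_\pm sh_P).\tag{9}$$

The triplets $X^\pm$ come from $\lambda\ne\lambda'$, where the lepton pair has helicity $\mp1$. The $B$ amplitudes come from $\lambda=\lambda'$, where it has helicity zero. Squaring Eq. (8) shows that Eq. (2) equals

$$\frac32\sum_{i,\pm}\Big[|\mathbf X|^2-|\mathbf k\cdot\mathbf X|^2\pm i\,\mathbf k\cdot(\mathbf X^*\times\mathbf X)+|B_td_z+\mathbf k\cdot\mathbf B|^2\Big].\tag{10}$$

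We will need the sums

$$\begin{aligned}\textstyle\sum_\pm\nu_\pm^2\ell_\pm^2&=q^2\kappa,&\textstyle\sum_\pm\nu_\pm^2\ell_\mp^2&=q^2(\kappa-\beta^2),\\ \nu_+^2\ell_+^2-\nu_-^2\ell_-^2&=q^2\beta,&\textstyle\ell_+\ell_-\sum_\pm\nu_\pm^2&=q^2\sqrt{x_\mu}\,(1+x_i-x_\mu).\end{aligned}\tag{11}$$

For $j=\parallel,\perp,0$, define the non-negative partial rates

$$n_j=\sum|X_j|^2,\qquad f_j=\tfrac12\sum|B_j|^2,\qquad f_t=\tfrac32\sum|B_t|^2 .\tag{12}$$

The sums run over species and signs, and include the $q^2$ integral for a bin. We write $n_T=n_\parallel+n_\perp$ and $f_T=f_\parallel+f_\perp$.

The angular integrals follow from two identities. First, $\mathbf k\cdot\mathbf u=u_0d_zk_z+\sin\theta_D\sin\theta_\ell(u_\parallel\cos\phi-iu_\perp\sin\phi)/\sqrt2$. Second, the $\phi$ average of $i\mathbf k\cdot(\mathbf u^*\times\mathbf u)$ is $k_z\sin^2\theta_D\,{\rm Re}\,u_\parallel u_\perp^*$. The total rate $\Gamma$ is the sum of the seven partial rates, and

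$$\begin{aligned}\Gamma(1-F_L)&=n_T+f_T,&\Gamma S_3&=-\tfrac38(n_\parallel-n_\perp)+\tfrac34(f_\parallel-f_\perp),\\ \Gamma(1-\tilde F_L)&=n_T+2f_0+\tfrac23f_t,&\Gamma A_{\rm FB}&=a_T+a_L .\end{aligned}\tag{13}$$

Here $a_T=\frac32\sum(\pm){\rm Re}\,X_\parallel X_\perp^*$ and $a_L=\frac32\sum{\rm Re}\,B_tB_0^*$. The Cauchy-Schwarz inequality gives

$$|a_T|\le\tfrac32\sqrt{n_\parallel n_\perp},\qquad |a_L|\le\sqrt{3f_0f_t}\,.\tag{14}$$

## III. Phenomenology

**Upper bound on the asymmetry.** *For any masses and couplings, at fixed $q^2$ or in any bin,*

$$|A_{\rm FB}|\le\frac34(F_*-\tilde F_L)+\sqrt{\frac9{16}(1-F_*)^2-4\Sigma^2}\,,\tag{15}$$

*where $F_*=\max(F_L,\tilde F_L)$ and $\Sigma=\min(S_3+\frac34\eta,\,0)$.* The correction $\eta$, given in Eq. (16), is of order $m_\mu^2$. It vanishes if no neutrino has both vector and tensor couplings.

To prove this, write $u\circ u'=u_\parallel u'_\parallel-u_\perp u'_\perp$. By Eqs. (9) and (11), one species contributes

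$$2(f_\parallel-f_\perp)=|g|^2U+|c|^2T+2\,{\rm Re}(gc^*)\,K,$$

with

$$U=\int\beta(\kappa-\beta^2)\,h\circ h,\qquad T=\int\beta\kappa\;t\circ t,\qquad K=\int\beta\sqrt{x_\mu}\,(1+x_i-x_\mu)\,h\circ t .$$

Equation (5) gives $U,T\ge0$. Minimizing over $c$ gives $f_\parallel-f_\perp\ge-\eta\Gamma$ in total, with

$$\eta=\frac1{2\Gamma}\sum_{i:\;g_ic_i\ne0}|g_i|^2\frac{K_i^2}{T_i}\,.\tag{16}$$

Now set $\Gamma=1$. If $\Sigma<0$, Eq. (13) gives $\frac34(n_\parallel-n_\perp)\ge-2\Sigma$. For either $\Sigma<0$ or $\Sigma=0$, Eq. (14) then gives

$$a_T^2\le\tfrac9{16}\big[n_T^2-(n_\parallel-n_\perp)^2\big]\le\tfrac9{16}n_T^2-4\Sigma^2 .$$

Also $|a_L|\le\frac34(2f_0+\frac23f_t)=\frac34(1-\tilde F_L-n_T)$. Hence

$$|A_{\rm FB}|\le\tfrac34(1-\tilde F_L-n_T)+\sqrt{\tfrac9{16}n_T^2-4\Sigma^2}\,.\tag{17}$$

The right side does not decrease with $n_T$, and Eq. (13) gives $n_T\le1-F_*$. This proves Eq. (15).

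For $m_\mu\to0$, the bound cannot be improved using Eq. (5) alone. Take any $F_L,\tilde F_L\in[0,1]$ and $S_3\le0$ for which the root is real. Choose $h$ so that the SM neutrino has $n_T=1-F_*$, $n_\parallel-n_\perp=-\frac83S_3$ and $n_0=\min(F_L,\tilde F_L)$. Add one massless neutrino with $g=0$ as follows.

- If $F_L\ge\tilde F_L$, take $f_T=0$ and $f_t=3f_0=\frac34(F_L-\tilde F_L)$, with $a_L\geq0$.
- Otherwise, take $f_0=f_t=0$ and $f_\parallel=f_\perp=\frac12(\tilde F_L-F_L)$.

Both choices saturate Eq. (15). The electron channel also saturates it at each $q^2$, where it reduces to a relation of Ref. [13].

To bound $\Delta A_{\rm FB}$, apply $\sqrt{A^2-B^2}\le A\sec\alpha-B\tan\alpha$ to Eq. (17) and use $n_T\le1-F_L$. Choose $\sin\alpha=8|S_3^e|/[3(1-F_L^e)]$ and subtract the electron values. This gives

$$\Delta A_{\rm FB}\le\epsilon+2\tan\alpha\,\big(\Delta S_3+\tfrac34\eta\big)-\tfrac34\Delta\tilde F_L-\tfrac34(\sec\alpha-1)\Delta F_L .\tag{18}$$

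The offset $\epsilon=[\frac9{16}(1-F_L^e)^2-4(S_3^e)^2]^{1/2}-A^e_{\rm FB}$ is measurable, and it vanishes at fixed $q^2$. Beyond the offsets $\epsilon$ and $\eta$, a larger asymmetry therefore requires a larger $S_3$ or a smaller $F_L$ or $\tilde F_L$.

We estimate the constants for the full $q^2$ range from Eqs. (6) and (7). For light neutrinos with $\sum|g_i|^2=1$, we have $K\simeq0.74\,m_\mu/\sqrt{q^2_{\max}}$, $T\simeq0.244$ and $\Gamma\simeq0.583$, so $\eta\simeq0.002$. Multiplying $h_\perp$ by 1.25 to mimic its main power correction gives $\tan\alpha\simeq1.18$ and $\epsilon\simeq0.011$. Equation (18) becomes

$$\Delta A_{\rm FB}\lesssim0.015+2.4\,\Delta S_3-0.75\,\Delta\tilde F_L-0.41\,\Delta F_L .\tag{19}$$

| | $\Delta S_3$ | $\Delta\tilde F_L$ | $\Delta F_L$ | $\Delta A_{\rm FB}$ | Eq. (19) |
|---|---|---|---|---|---|
| Belle | $-0.0127(109)$ | $-0.0107(142)$ | $-0.0065(59)$ | $0.0349(89)$ | $-0.005$ |
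| BP1 | $0.0035$ | $-0.0314$ | $-0.0057$ | $0.0188$ | $0.049$ |
| BP2 | $0.0049$ | $-0.0099$ | $-0.0063$ | $-0.0014$ | $0.037$ |
| BP3 | $0.0007$ | $-0.0034$ | $-0.0025$ | $-0.0016$ | $0.020$ |

*TABLE I. Measurements and benchmark points (BPs) listed in Ref. [8], with the estimated upper bound on $\Delta A_{\rm FB}$.*

The benchmark points in Table I obey the bound. The Belle central values lie outside it, so on this estimate no choice of masses and couplings reproduces all four. The excess is $0.04\pm0.03$ with correlations neglected, which is not significant.

**Lower bound on the mass.** Now set all $c_i=0$ and leave the vector and scalar couplings arbitrary. Let $\gamma$, $F$ and $A$ be the electron spectrum, $F_L^e$ and $A^e_{\rm FB}$ as functions of $q^2$. Let $a>0$ be the muon asymmetry in the bin considered. *Then some neutrino with $g_i\ne0$ that is open in the bin satisfies*

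$$\int dq^2\,\gamma\,\beta_i\Big[\beta_iA-a\kappa_i+(\kappa_i-\beta_i^2)\Big(\frac{3F}{8a}-\frac a2\Big)\Big]\ge0 .\tag{20}$$

Indeed, Eqs. (9) and (11) give, for each species,

$$n_j=|g|^2\beta\kappa\,h_j^2,\qquad f_j=\tfrac12|g|^2\beta(\kappa-\beta^2)h_j^2,\qquad a_T=|g|^2\beta^2\gamma A .$$

Equation (14) gives $a_L\le af_t+3f_0/(4a)$. In the identity $0=a_T+a_L-a\Gamma$, the rate $f_t$ then cancels, and with it all dependence on $s_i$, $h_t$ and $h_P$. What remains is a sum of the integrals (20) with weights $|g_i|^2$, so at least one of them is non-negative.

At fixed $q^2$, use $\beta_i\le\kappa_i$ in Eq. (20). If $\Delta A_{\rm FB}>0$, we obtain $3F>4a^2$ and

$$x_i+x_\mu+\frac{4x_ix_\mu}{\kappa_i}\ge\frac{8a\,\Delta A_{\rm FB}}{3F-4a^2}\,,\qquad\text{or}\qquad m_i^2\ge\frac{8q^2A^\mu_{\rm FB}\,\Delta A_{\rm FB}}{3F_L^e-4(A^\mu_{\rm FB})^2}\quad(m_\mu\to0).\tag{21}$$

The second form is an equality for $g_0=0$, one RH neutrino, $s_i=0$ and $h_t=-h_0/(2a)$. It is therefore optimal unless $h_t$ is known.

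For the full $q^2$ range, normalize $\int\gamma=1$, so that $\int\gamma A=a-\Delta A_{\rm FB}$. Equation (14) implies $a\le\sqrt3/2$. Using $\beta\le\kappa$, $A\ge0$ and $F\le1$, Eq. (20) gives

$$\Delta A_{\rm FB}\le\gamma_{\max}\int dq^2\Big[a(1-\beta^2)+\Big(\frac3{8a}-\frac a2\Big)\beta(\kappa-\beta^2)\Big].$$

Let $M^2=m_i^2+m_\mu^2$ and $r=M^2/q^2$. Above threshold, $1-\beta^2=2r-(x_i-x_\mu)^2$ and $\beta(\kappa-\beta^2)\le r(1-r)$. Below threshold $2r\ge1$, so $1-\beta^2\le\min(1,2r)$ everywhere. For $2M^2\le q^2_{\max}$, integration gives

$$\Delta A_{\rm FB}\le\gamma_{\max}M^2\Big[2a\Big(1+\ln\frac{q^2_{\max}}{2M^2}\Big)+\Big(\frac3{8a}-\frac a2\Big)\Big(\ln\frac{q^2_{\max}}{M^2}-1+\frac{M^2}{q^2_{\max}}\Big)\Big].\tag{22}$$

The right side increases with $M$ and vanishes as $M\to0$. For $m_\mu\to0$ this proves the claim of Refs. [7, 8] for all couplings other than tensors.

It also makes the claim quantitative. Take $a=0.23$, $q^2_{\max}=10.69\ {\rm GeV}^2$ and $\gamma_{\max}=0.125\ {\rm GeV}^{-2}$, one third above the mean of the rather flat spectrum. At $M^2=0.026\ {\rm GeV}^2$ the right side is 0.0342. With these inputs, $\Delta A_{\rm FB}=0.0349$ requires a neutrino heavier than $0.12$ GeV.

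**Massless neutrinos with tensor couplings.** Let $m_\mu\to0$ and all $m_i=0$, so that $\ell_-=\nu_-=0$. The vector couplings then only rescale the electron distribution. The other couplings add terms with $B^+=ct$ and $B_t^+=sh_P$. Maximizing the asymmetry of such a term over $s/c$ shows that *a positive $\Delta A_{\rm FB}$ is possible if and only if*

$$\frac{\sqrt3}2\,\frac{\big|\int t_0h_P\big|}{\big[\int(t_\parallel^2+t_\perp^2+t_0^2)\int h_P^2\big]^{1/2}}>A^e_{\rm FB}\,.\tag{23}$$

Single-operator curves miss this scalar-tensor interference. Its LH counterpart appears in Ref. [1], and LH scalar and tensor operators were used to address $\Delta A_{\rm FB}$ in Ref. [15].

*In the heavy-quark limit, Eq. (23) holds in every bin and for every Isgur-Wise function.* By Eq. (6), the electron rate is $\Gamma_e=1+2\sigma(1+v^2)$, and $\Gamma_eA^e_{\rm FB}=3\sigma v$. Add one massless RH neutrino with $g=0$ and real couplings $s=4c$, and put $\rho=2c^2$. It contributes $3\rho\sigma v$ to the numerator of the asymmetry and $\rho[\frac14(2+2y^2+\sigma)+12\sigma v^2]$ to the rate. Using $1-y^2=\sigma(1-v^2)$, we find

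$$\Gamma_\mu A^\mu_{\rm FB}=(1+\rho)\,\Gamma_eA^e_{\rm FB},\qquad\Gamma_\mu=(1+\rho)\,\Gamma_e-\rho\,\sigma\Big(\frac94-\frac{21}2v^2\Big).\tag{24}$$

The last bracket is positive because $v^2\le v_m^2<0.202<3/14$. Both equations can be integrated with any positive weight, so $\Delta A_{\rm FB}>0$ for every $\rho>0$.

With Eq. (7), the two sides of Eq. (23) are 0.29 and 0.19. The gap is much larger than the SM muon-mass effect on $A_{\rm FB}$, which is about $-0.005$. We have not evaluated Eq. (23) with power corrections.

A weaker statement holds for all massless couplings and all form factors obeying Eq. (5). Let $\omega$ be the fraction of the muon rate due to vector couplings. The remainder has $S_3\ge0$ and $A_{\rm FB}\le\sqrt3/2$. Hence $\Delta S_3\ge(1-\omega)|S_3^e|$ and $\Delta A_{\rm FB}\le(1-\omega)(\sqrt3/2-A^e_{\rm FB})$, so that

$$\Delta A_{\rm FB}\le\Big(\frac{\sqrt3}2-A^e_{\rm FB}\Big)\frac{\Delta S_3}{|S_3^e|}\qquad(m_i=0,\ m_\mu\to0).\tag{25}$$

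In this limit a mass is needed whenever $\Delta A_{\rm FB}>0$ and $\Delta S_3\le0$.

**Observables that require a mass.** We restore $m_\mu$ and all couplings. The part of Eq. (10) quadratic in $\mathbf k$ involves $\Pi_{jk}=\sum{\rm Re}(X_jX_k^*-B_jB_k^*)$. The vector-tensor interference cancels in this difference, as is known for massless neutrinos [1]. Since $(\nu_+^2-\nu_-^2)(\ell_+^2-\ell_-^2)=q^2\beta^2$, Eq. (9) gives

$$\Pi_{jk}=Q\,h_jh_k-Q_T\,t_jt_k,\qquad Q=\sum_i|g_i|^2\beta_i^3,\qquad Q_T=\sum_i|c_i|^2\beta_i^3 .\tag{26}$$

Comparison with Eq. (2) shows that the $(\parallel,0)$ block is measurable:

$$\tfrac34\Pi_{\parallel\parallel}=2\mathcal I_{2s}-\mathcal I_3\equiv P,\qquad\tfrac34\Pi_{00}=-\mathcal I_{2c}\equiv R,\qquad\tfrac34\Pi_{\parallel0}=\pm\sqrt2\,\mathcal I_4 .$$

The last sign is a convention common to both channels. For electrons, $\Pi^e=hh^T$.

Suppose that $t_0h_\parallel\ne h_0t_\parallel$. In the heavy-quark limit this holds everywhere except at zero recoil. If the muon block has zero determinant, then $QQ_T=0$. In that case $Q$ is the ratio $\Pi^\mu/\Pi^e$ when the block is positive semidefinite, and zero otherwise.

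If the determinant is nonzero, note that $\Pi^\mu-Q\Pi^e$ has rank one. The condition $\det(\Pi^\mu-Q\Pi^e)=0$ is linear in $Q$ and gives

$$Q=\frac{P^\mu R^\mu-2(\mathcal I_4^\mu)^2}{P^\mu R^e+R^\mu P^e-4\,\mathcal I_4^\mu\mathcal I_4^e}\,.\tag{27}$$

Thus the data determine $Q(q^2)$ without form factor values. This has three consequences.

First, *$Q$ fixes the mass of every accessible vector-coupled neutrino and the sum of $|g_i|^2$ at each mass.* It vanishes below the lowest threshold $(m_i+m_\mu)^2$, and just above that threshold $Q/\beta_i^3$ equals the summed coupling. Subtracting this term and repeating gives the whole spectrum.

Second, *$Q/(1-x_\mu)^3$ is constant on an interval if and only if all vector-coupled neutrinos open there are massless, and otherwise it rises.* To see this, note that

$$\frac{d\ln\beta_i^2}{d\ln q^2}=\varphi(m_\mu+m_i)+\varphi(m_\mu-m_i),\qquad\varphi(m)=\frac{m^2}{q^2-m^2}\,.$$

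Since $\varphi$ is strictly convex, the right side exceeds its massless value $2\varphi(m_\mu)$ exactly when $m_i>0$.

Third, for $m_\mu\to0$ a single value of $q^2$ suffices, and tensor-coupled neutrinos are detected too. Equation (10) gives $\mathcal I_{1s}+\mathcal I_{2s}=\frac34n_T$. With $\ell_-=0$, Eqs. (9) and (11) give

$$(\mathcal I_{1s}+\mathcal I_{2s})^\mu-Q\,(\mathcal I_{1s}+\mathcal I_{2s})^e=\frac34\sum_{m_i^2<q^2}x_i(1-x_i)^2\Big[|g_i|^2(h_\parallel^2+h_\perp^2)+|c_i|^2(t_\parallel^2+t_\perp^2)\Big].\tag{28}$$

Every term on the right is non-negative. *The left side therefore vanishes if and only if all open neutrinos with vector or tensor couplings are massless.* Unlike $\Delta A_{\rm FB}$, it cannot be mimicked by a massless RH neutrino.

These tests are blind to a neutrino with only scalar couplings. Like the other results here, they refer to samples summed over the missing mass, with $q=p_B-p_{D^*}$. Existing analyses assume a massless neutrino [9], so our comparisons with Belle data are illustrative.

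## IV. Summary

For any spectrum of RH neutrinos and all eight SMNEFT couplings, the forward-backward asymmetry obeys Eq. (15), given the ordering (5). This bound is sharp for $m_\mu\to0$. Without tensor operators, a positive $\Delta A_{\rm FB}$ implies the mass bounds (21) and (22). With tensor operators, a massless RH neutrino gives a positive $\Delta A_{\rm FB}$ in the heavy-quark limit, so the sign of $\Delta A_{\rm FB}$ alone does not establish a mass. Equations (27) and (28) provide tests that do.
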